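# Two choices for fair food allocation: a short proof by recentering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mertzanidis, Psomas and Verma proved that a two-choice rule for sending food donations to food banks is 3-driver efficient and nearly envy-free. Their proof rests on two balls-into-bins theorems, one obtained by majorization and the other by a long potential-function case analysis. We give one short, self-contained argument for both. It centers the hyperbolic cosine potential at its own minimizer rather than at the average load. The argument also strengthens the theorem: it handles weighted donations up to the optimal threshold on the sampling bias.

## 1. Model and results

### The model

There are $n$ food banks in a metric space with distance $d$. Bank $i$ serves a population $N_i\ge1$, which need not be an integer. Put
$$N=\sum_i N_i,\qquad \pi_i=N_i/N .$$

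In each of $m$ rounds a driver arrives with an origin, a destination and a donation. All of these are independent, within and across rounds.

* The bank nearest to the origin and the bank nearest to the destination each have distribution $q$. This distribution is *$(\alpha,\beta)$-biased*: $\pi_i/\alpha\le q_i\le\beta\pi_i$ for all $i$, where $\alpha,\beta\ge1$.
* The value of the donation is a copy of a random variable $W\ge0$ with $\mathbb E W=1$ and $\mathbb E e^{\lambda W}<\infty$ for some $\lambda>0$.

Constants in $O(\cdot)$ may depend on $\alpha$, $\beta$ and the law of $W$.

The *load* $v_i(t)$ is the total value received by bank $i$ in the first $t$ rounds, divided by $N_i$. The *two-choice algorithm* sends each donation to whichever of its two nearest banks, one for the origin and one for the destination, has the smaller load. Ties may be broken by any rule that does not look at future rounds. (The pseudocode in [1] omits the division by $N_i$, but the introduction and the analysis there both use it.)

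Write $\mathrm{Gap}(t)=\max_i v_i(t)-\min_i v_i(t)$. The allocation is *$(1+\varepsilon)$-multiplicatively envy-free*, or $(1+\varepsilon)$-mEF, if
$$\max_i v_i(m)\le(1+\varepsilon)\min_i v_i(m).$$
An algorithm is *3-driver efficient* if every driver's route is at most three times as long as that driver's shortest route through some bank.

### Previous results

The best previous result for this model is the following.

**Theorem A** (Mertzanidis, Psomas and Verma [1, Theorem 2]). *The two-choice algorithm is 3-driver efficient, and it is $(1+\varepsilon)$-mEF with high probability in each of these cases.*

*(a) If $W\equiv1$ and $2\ln\frac{\alpha\beta-1}{\alpha\beta-\beta}>\ln\frac{\alpha\beta-1}{\alpha-1}$, then $\varepsilon=O\!\left(\frac{N\log N}{m-N\log N}\right)$.*

*(b) If $\alpha<\sqrt{5/4}$ and $\beta<\sqrt{4/3}$, then $\varepsilon=O\!\left(\frac{N\log N}{m-N\sqrt m}\right)$.*

The proof of (a) in [1] splits banks into unit slots and builds a majorization coupling using two claims of Wieder [2]. It then invokes the potential theorem of Peres, Talwar and Wieder [3]. Majorization fails for weighted donations, so the proof of (b) redoes the analysis of [3]. That takes nine lemmas, two linear programs and a nested case analysis on the quartiles of the load vector.

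Several related analyses have been simplified or sharpened.

* The short proof of Talwar and Wieder [4] for the heavily loaded two-choice process takes the theorem of [3] as an input.
* Los and Sauerwald [5] strengthen the drift theorem of [3] for bins of equal capacity. They keep the sorted, mean-centered load vector and a case analysis.
* Okechukwu [6] gives a short hyperbolic cosine argument when every coordinate in a suitable orthogonal basis drifts toward zero. It is applied to non-greedy strategies designed to have this property.

### What is new

**Theorem 1.** *Suppose that*
$$\gamma:=1+\frac1\beta-\alpha>0 .$$
*Fix $a\in(0,1]$ so small that*
$$a\beta\,\mathbb E\big[W^2e^{aW}\big]\le\gamma/16. \tag{1}$$
*Then the two-choice algorithm has the following properties.*

1. *It is 3-driver efficient.*
2. *For every $t\ge0$, we have $\mathbb E\,e^{a\,\mathrm{Gap}(t)/2}\le4N$.*
3. *Let $0<\delta<1$ and $\varepsilon=\frac{8N}{am}\ln\frac{5N}{\delta}$. If $\varepsilon\le1$, the allocation is $(1+\varepsilon)$-mEF with probability at least $1-\delta$.*

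Such an $a$ exists because $\mathbb E[W^2e^{aW}]$ is bounded for $a\le\lambda/2$. Note also that the hypothesis gives $\gamma\le1$ and $\alpha<2$.

Section 3 shows that $\gamma>0$ is the bias condition of Theorem A(a) in a simpler form, and that it is weaker than the condition of A(b). So Theorem 1 extends the unit-value threshold to weighted donations. It also removes the $N\sqrt m$ term.

The main contribution is the proof, which has two ingredients.

* **Recentering.** We use the hyperbolic cosine potential of [3], but minimize over its center. The first-order terms then have mean zero, and only one summand needs to be updated in each round.
* **One identity for two biased samples.** It shows that the smaller of two samples of a mean-zero function is negative on average, by an amount proportional to the size of the function.

To my knowledge, this argument has not appeared before. It uses no sorting, slots, coupling, majorization or case analysis, and it relies on no earlier balls-into-bins result. The way the final recursion is closed is standard; see, for example, [6]. The triangle-inequality proof of part 1 is from [1].

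## 2. Proof of Theorem 1

### The smaller of two samples

**Lemma 2.** *Let $A,B$ be independent samples from $q$. If $h\in\mathbb R^n$ satisfies $\sum_i\pi_ih_i=0$, then*
$$\mathbb E\min(h_A,h_B)\le-\frac\gamma8\sum_i\pi_i|h_i| .$$

*Proof.* Let $r_i=\pi_i/q_i$. Then $r_i\in[1/\beta,\alpha]$, so $|r_A-r_B|\le1-\gamma$. Also $\mathbb E\,r_A=1$ and $\mathbb E[r_Ah_A]=0$. Expanding the product below and using independence gives
$$2\,\mathbb E h_A=\mathbb E\big[(r_A-r_B)(h_B-h_A)\big]\le(1-\gamma)\,\mathbb E|h_A-h_B| .$$
Therefore
$$2\,\mathbb E\min(h_A,h_B)=2\,\mathbb Eh_A-\mathbb E|h_A-h_B|\le-\gamma\,\mathbb E|h_A-h_B| .$$
Finally, $q_i\ge\pi_i/2$, so
$$\mathbb E|h_A-h_B|\ge\frac14\sum_i\pi_i\Big|\sum_j\pi_j(h_i-h_j)\Big|=\frac14\sum_i\pi_i|h_i| .\qquad\blacksquare$$

### The gap (part 2)

Define
$$\Gamma_t=\min_{c\in\mathbb R}\ \sum_i\pi_i\cosh\big(a\,v_i(t)-c\big).$$
The minimum is attained, since the sum is smooth in $c$ and tends to infinity as $|c|\to\infty$. We show that $\mathbb E\Gamma_t\le2$ for all $t$.

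Condition on the first $t$ rounds, and write $\mathbb E_t$ for the conditional expectation. Let $c$ be the minimizer at time $t$, and put $y_i=av_i(t)-c$. The derivative in $c$ vanishes at the minimizer, so
$$\sum_i\pi_i\sinh y_i=0. \tag{2}$$

Suppose round $t+1$ offers the banks $A,B$, and its donation $W$ goes to $I\in\{A,B\}$. Then $y_I=\min(y_A,y_B)$, which is independent of $W$. By (2), Lemma 2 applies to $h_i=\sinh y_i$. Since $\sinh$ is increasing and $|\sinh y|\ge\cosh y-1$, it gives
$$\mathbb E_t\sinh y_I\le-\frac\gamma8(\Gamma_t-1). \tag{3}$$
Since $q_i\le\beta\pi_i$, we also have
$$\mathbb E_t\cosh y_I\le\mathbb E_t[\cosh y_A+\cosh y_B]\le2\beta\,\Gamma_t. \tag{4}$$

To bound $\Gamma_{t+1}$ from above, we may keep the old center $c$. Then only $y_I$ changes, and it grows by $s=aW/N_I$. For $0\le u\le s$ we have $\cosh(y+u)\le e^s\cosh y$, so Taylor's theorem gives
$$\cosh(y+s)-\cosh y\le s\Big(\sinh y+\frac s2\,e^s\cosh y\Big).$$
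Because $\pi_Is=aW/N$ and $s\le aW$, it follows that
$$\Gamma_{t+1}-\Gamma_t\le\frac{aW}{N}\Big(\sinh y_I+\frac{aW}2\,e^{aW}\cosh y_I\Big).$$
Take expectations, and use (3), (4) and (1):
$$\mathbb E_t\Gamma_{t+1}-\Gamma_t\le\frac aN\Big(-\frac\gamma8(\Gamma_t-1)+\frac\gamma{16}\Gamma_t\Big)=\frac{a\gamma}{16N}\,(2-\Gamma_t).$$
Since $\Gamma_0=1$ and $0<\frac{a\gamma}{16N}\le1$, induction gives $\mathbb E\Gamma_t\le2$ for all $t$.

Finally, every $\pi_i$ is at least $1/N$, so
$$e^{a\,\mathrm{Gap}(t)/2}\le\max_ie^{|y_i|}\le2\max_i\cosh y_i\le2N\,\Gamma_t .$$
Taking expectations proves part 2.

### Envy (part 3)

Let $g=\frac2a\ln\frac{5N}\delta$, so that $\varepsilon=4Ng/m\le1$. By part 2 and Markov's inequality,
$$\Pr[\mathrm{Gap}(m)>g]\le4\delta/5 .$$

Let $S$ be the total value donated. By (1),
$$\mathbb Ee^{-aW}\le1-a+\tfrac12a^2\,\mathbb EW^2\le1-\tfrac34a\le e^{-3a/4}.$$
Markov's inequality for $e^{-aS}$, together with $m\ge2g$, gives
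$$\Pr[S<m/2]\le e^{-am/4}\le e^{-ag/2}\le\delta/5 .$$

Outside these two events, $\max_iv_i(m)\ge S/N\ge m/(2N)$, and hence
$$\min_iv_i(m)\ge\frac m{2N}-g\ge\frac m{4N}=\frac g\varepsilon .$$
Thus $\max_iv_i(m)\le\min_iv_i(m)+g\le(1+\varepsilon)\min_iv_i(m)$.

### Driver efficiency (part 1)

The chosen bank $f$ is nearest to one endpoint $x$ of the trip. Let $z$ be the other endpoint. For every bank $f'$,
$$d(x,f)+d(f,z)\le2d(x,f)+d(x,z)\le3d(x,f')+d(f',z)\le3\big(d(x,f')+d(f',z)\big).$$
This completes the proof of Theorem 1. $\blacksquare$

## 3. Deduction of Theorem A

**The hypotheses.** The condition in (a) can hold only if $\alpha,\beta>1$. After exponentiating, it reads $\alpha\beta-1>\beta^2(\alpha-1)$. This is equivalent to $\gamma>0$, because
$$\alpha\beta-1-\beta^2(\alpha-1)=\beta(\beta-1)\,\gamma. \tag{5}$$
The condition in (b) gives $\gamma>1+\sqrt{3/4}-\sqrt{5/4}>0.7$. So Theorem 1 applies in both cases.

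**The bounds.** Let $N\ge2$ and fix any $k>0$. Put $K=8(k+4)/a$, and apply part 3 with $\delta=N^{-k}$. Whenever $m\ge KN\ln N$, the allocation is $(1+\varepsilon)$-mEF with probability at least $1-N^{-k}$, where
$$\varepsilon=\frac{KN\ln N}{m}. \tag{6}$$
This implies the bounds in both (a) and (b), whose denominators are smaller than $m$.

**The range of $m$.** Bound (b) is meaningful only for $m>N^2$, and $N^2\ge KN\ln N$ for all large $N$. For (a), what [1] proves is
$$\frac{\min_i v_i(m)}{\max_i v_i(m)}\ge1-O\Big(\frac{N\log N}{m}\Big).$$
As with (6), this has content once $m$ exceeds a constant multiple of $N\log N$. This proves Theorem A. $\blacksquare$

One could read (a) more strictly, with no constant hidden in its denominator. That goes beyond what the proof in [1] gives, but the appendix proves it too.

Part 2 and Markov's inequality also give, for every $t$,
$$\Pr\Big[\mathrm{Gap}(t)\ge\tfrac2a\ln(4N^k)\Big]\le N^{-(k-1)} .$$
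For fixed $\alpha$, $\beta$ and $W$, this recovers both balls-into-bins theorems of [1] (Theorems 3 and 4).

## 4. Remarks

**The threshold is optimal.** The obstruction is Wieder's [2]. Suppose $\beta>1$ and $\gamma<0$. Take two banks with $\pi_1=\frac{\alpha-1}{\alpha\beta-1}$, $q_1=\beta\pi_1$ and $q_2=\pi_2/\alpha$. Both choices equal bank 1 with probability $q_1^2$, and $q_1^2>\pi_1$ by (5). By the law of large numbers, $\liminf_{m} v_1(m)/v_2(m)>1$ almost surely.

**The measured biases are now covered.** For four regions, [1] reports
$$(\alpha,\beta)=(1.12,1.26),\quad(1.38,1.39),\quad(1.43,1.35),\quad(1.32,1.44).$$
The authors note that none of these satisfies their condition for weighted donations, and they suggest that the guarantee can be improved. All four pairs have $\gamma>0.3$, so Theorem 1 applies.

**Only relative populations matter.** Dividing every $N_i$ by $\min_jN_j$ changes neither the algorithm nor the envy ratio. So in part 3 one may replace the total population $N$ by $N/\min_jN_j$.

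**The meaning of Lemma 2.** Consider the load-oblivious rule that, when offered $(i,j)$, picks $i$ with probability $(1+r_i-r_j)/2$. It selects each bank $i$ with overall probability exactly $\pi_i$, and it gives each of the two options probability at least $\gamma/2$. Choosing the smaller value of $h$ therefore beats it by at least $\frac\gamma2|h_i-h_j|$. Comparing a greedy rule with a static randomized one is a classical device in queueing theory; see [7].

## Appendix: the strict reading of Theorem A(a)

This appendix is not used above. Let $W\equiv1$ and $\gamma>0$. We show that for every $m\ge N\ln N$, the allocation is $(1+O(N\ln N/m))$-mEF with probability $1-O(N^{-b})$, for some constant $b>0$.

By (6) with $k=1$, we may assume $m\le KN\ln N$. By part 2, $\mathrm{Gap}(m)=O(\ln N)$ with probability at least $1-1/N$. So it suffices to show that all loads exceed $L=\eta\ln N$ for some constant $\eta>0$. Since $\alpha<2$, we can choose $\eta\in(0,\frac14)$ so small that
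$$\rho:=\tfrac2\alpha(1-\eta)^2(1-4\eta)-\eta\ln\tfrac1\eta>1 .$$

Let $\tau=\lceil3NL\rceil$, which is at most $4NL$ for large $N$. Let $U=\{i:v_i(\tau)\le L\}$. Minimizing over $c$ explicitly, and applying Jensen's inequality to the first factor, gives
$$\Gamma_\tau^2=\Big(\sum_i\pi_ie^{av_i(\tau)}\Big)\Big(\sum_i\pi_ie^{-av_i(\tau)}\Big)\ge e^{3aL}\cdot\pi(U)\,e^{-aL}\ge N^{2a\eta}\,q(U)/\beta .$$
Since $\mathbb E\Gamma_\tau\le2$, we have $q(U)\le\eta$ with probability $1-O(N^{-a\eta})$. Condition on such a history up to time $\tau$.

For $i\in U$, let $X_i$ count the rounds in $(\tau,m]$ that offer $i$ together with a bank outside $U$. If $v_i(m)\le L$, then bank $i$ won all of these rounds, so $X_i\le N_iL$. The variable $X_i$ is binomial with mean
$$\mu_i=2q_i\big(1-q(U)\big)(m-\tau)\ge\tfrac2\alpha(1-\eta)(1-4\eta)\,N_i\ln N .$$
Hence
$$\Pr[X_i\le N_iL]\le\eta^{-N_iL}\,\mathbb E\,\eta^{X_i}\le\eta^{-N_iL}e^{-(1-\eta)\mu_i}\le N^{-\rho}.$$
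There are at most $N$ banks and $\rho>1$, so a union bound finishes the proof. $\blacksquare$
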